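\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage{tikz}

\newcommand{\EP}{Erd\H{o}s-P\'osa}
\newcommand{\EPP}{Erd\H{o}s-P\'osa property}
\newcommand{\cP}{\mathcal P}
\newcommand{\claim}[2]{\par\medskip\noindent\textbf{Claim #1:} \emph{#2}\par\medskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The edge-\EPP\ is not minor-closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the edge-\EPP\ is not closed under taking minors: a tree on $25$ vertices has the property and loses it when one leaf is deleted. More generally, we determine exactly which trees of diameter at most four have the property. We also show that it is not preserved by disjoint unions.
\end{abstract}

\section{Introduction}

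Suppose that every graph either contains many edge-disjoint subgraphs with an $H$-minor or can be made $H$-minor-free by deleting few edges. In other words, suppose that $H$ has the \emph{edge-\EPP}. Must every minor of $H$ have this property as well?

For the vertex version, which goes back to the theorem of Erd\H{o}s and P\'osa on cycles \cite{EP}, the answer is yes. By a theorem of Robertson and Seymour \cite{RS}, the graphs with the vertex property are the planar ones. No such description is available for the edge version, and finding one is regarded as the main open problem on the subject \cite{CJU}.

The edge property holds for cycles \cite{BHJlong}, for the multigraphs $\Theta_r$ \cite{RST}, for $K_4$ \cite{BH}, and for the house graph and the ladder with three rungs \cite{SU}. It fails for non-planar graphs \cite{RT}. Bruhn, Heinlein and Joos \cite{BHJ} found the first planar graphs for which it fails: long ladders and subcubic trees of pathwidth at least~$19$. Steck and Ulmer \cite{SU} brought the length of the ladders down to $14$ rungs, and Bruhn and Steck added walls of size at least $6\times4$ \cite{BSwall} and subcubic graphs of treewidth at least $2500$ \cite{BScubic}.

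These results fit the picture of a minor-closed class with small graphs inside and large graphs outside. Bruhn and Steck \cite{BSconn,BScubic} point out that it is open whether the class really is minor-closed, which is why a negative result for one graph cannot simply be passed on to larger graphs. They prove that the property is inherited by the components of a graph, and obtain a reduction to blocks under additional assumptions \cite{BSconn}. We settle the question in the negative.

For $m\ge1$ and integers $b_1\ge\dots\ge b_m\ge0$, let $T(b_1,\dots,b_m)$ be the tree with a root that has $m$ children, the $i$-th of which has $b_i$ children of its own, all of them leaves. These are exactly the trees of diameter at most four with at least one edge.

\begin{theorem}\label{thm:main}
The tree $T(5,5,5,5)$ has the edge-\EPP, but its subtree $T(5,5,5,4)$ does not.
\end{theorem}

So the property is not closed under subgraphs or edge contractions either. Theorem~\ref{thm:main} is a special case of a complete classification of the trees above. Put $b_3=0$ if $m\le2$. We call $T(b_1,\dots,b_m)$ \emph{unbalanced} if
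\[
4\le b_i<b_3\quad\text{for some }i\in[m],
\]
and \emph{balanced} otherwise.

\begin{theorem}\label{thm:neg}
Unbalanced trees do not have the edge-\EPP.
\end{theorem}

\begin{theorem}\label{thm:pos}
Balanced trees have the edge-\EPP.
\end{theorem}

Both proofs build on ideas from the work of Steck and Ulmer on ladders \cite{SU}. For Theorem~\ref{thm:neg}, we follow their method of attaching thickened parts of the target graph to the \emph{condensed wall} of \cite{BHJ} and showing that the part that does not fit elsewhere has to use the wall. We modify the wall so that each layer has room for a star of a prescribed size and no larger one.

For Theorem~\ref{thm:pos}, we adapt their strategy for the ladder with three rungs. There, either a tree with many pre-leaves can be cut into subtrees that yield edge-disjoint ladders, or the graph reduces to chains of simple parts. In our proof, stars take over the role of pre-leaves. The additional difficulty is that the parts of our chains can be complicated, and we have to replace them without changing the outcome of the packing or the covering problem.

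Section~\ref{sec:def} fixes the notation. We prove Theorem~\ref{thm:neg} in Section~\ref{sec:neg} and Theorem~\ref{thm:pos} in Section~\ref{sec:pos}. Section~\ref{sec:disc} contains further consequences and open questions.

\section{Definitions}\label{sec:def}

Graphs are finite and simple, and general notation follows \cite{Diestel}. An \emph{$H$-expansion} is a graph with an $H$-minor. The graph $H$ has the \emph{edge-\EPP} if there is a function $f$ such that, for every $k\ge1$, every graph contains $k$ edge-disjoint $H$-expansions or a set of at most $f(k)$ edges that meets all its $H$-expansions.

From now on we fix $T=T(b_1,\dots,b_m)$ and put $h=|V(T)|$. Note that $h>m$ and $h\ge b_1+2$. We write $\nu(G)$ for the maximum number of edge-disjoint $T$-expansions in $G$, and $\tau(G)$ for the minimum size of an edge set that meets all of them.

A \emph{$b$-star} consists of a tree, its \emph{body}, and $b$ further vertices, its \emph{tips}, each joined to the body by one edge. By dropping tips we may turn it into a $b'$-star for any $b'\le b$. A star \emph{hangs at} a connected graph $X$ if it is disjoint from $X$ and some edge joins its body to $X$. We fix one such edge and call it the \emph{stalk}. By extending the body along a path in $X$, we see:
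\begin{equation}\label{eq:extend}
\begin{minipage}[c]{0.85\textwidth}\em
If a $b$-star hangs at $X$, then some $b$-star hangs at any given non-empty connected subgraph of $X$.
\end{minipage}
\end{equation}

A \emph{$T$-model} is the union of a tree $X$, its \emph{centre}, with disjoint stars $S_1,\dots,S_m$ and their stalks, where $S_i$ is a $b_i$-star that hangs at $X$. The branch set of a leaf can always be shrunk to a single vertex, so a graph is a $T$-expansion if and only if it contains a $T$-model.

A \emph{piece} of $G$ with \emph{ends} $s\ne t$ is a connected subgraph $C$ that contains $s$, $t$ and every edge of $G$ incident with a vertex of $C-\{s,t\}$. The \emph{joints} of $C$ are $s$, $t$ and the vertices that separate $s$ from $t$ in $C$. All $s$--$t$~paths in $C$ visit the joints in the same order $s=w_0,\dots,w_p=t$. After deleting the joints, each component of $C$ has as its neighbours either one joint or two consecutive ones. Hence $C$ is the union of edge-disjoint pieces $L_1,\dots,L_p$, its \emph{links}, where $L_j$ has ends $w_{j-1},w_j$. Here a component with only one neighbour is assigned to any one link at that joint.

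Consecutive links share only their common end, other links are disjoint, and no vertex separates the ends of a link within that link. A union of consecutive links is again a piece. Every $s$--$t$~path in $C$ meets each link in a path between its ends. If a star in $C$ hangs at such an $s$--$t$~path, then it avoids the joints and therefore lies, with its stalk, in a single link.

\section{Unbalanced Trees}\label{sec:neg}

Let $T$ be unbalanced. Fix $\beta\in\{b_1,\dots,b_m\}$ with $4\le\beta<b_3$, and let $a$ be the number of indices $i$ with $b_i>\beta$. Then $a\ge3$ and $b_{a+1}=\beta$. Given $r\ge1$, put $n=r+h$ and construct a graph $G^*$ as follows (see Figure~\ref{fig:G}).

\begin{itemize}
\item Take vertices $z_0,\dots,z_n$ and, for $j\in[n]$, a path $P^j=u^j_1\dots u^j_{2n}$.
\item For $i,j\in[n]$, add the edges $z_{j-1}u^j_{2i-1}$ and $z_ju^j_{2i}$ and the \emph{jump-edge} $z_{j-1}z_j$.
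\item Attach two new leaves to $u^j_1$ and $\beta-2$ new leaves to $u^j_{2n}$. Let $D_j$ be the tree formed by $P^j$ and these $\beta$ leaves.
\item Add vertices $y_1,\dots,y_{a-1}$, and join each of them to $z_0$ by $n$ new internally disjoint paths of length~$2$.
\end{itemize}

The first two steps give the condensed wall of \cite{BHJ} without its two side terminals. The \emph{$j$-th layer} is the subgraph induced by $D_j$, $z_{j-1}$ and $z_j$. We call the vertices $z_j$ and $y_i$ \emph{hubs}.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=0.9,
 v/.style={circle,draw,fill=white,inner sep=0,minimum size=1.5mm},
 hub/.style={circle,draw,fill=black!25,inner sep=0,minimum size=2.4mm}]
\foreach \j in {0,...,3} \node[hub,label=below:$z_{\j}$] (z\j) at (3*\j,0) {};
\foreach \p/\j in {0/1,1/2,2/3}{
 \draw[very thick] (z\p)--(z\j);
 \foreach \i in {1,...,6} \node[v] (u\j\i) at (3*\p+0.1+0.4*\i,1.2) {};
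 \draw[very thick] (u\j1)--(u\j2)--(u\j3)--(u\j4)--(u\j5)--(u\j6);
 \foreach \i in {1,3,5} \draw (z\p)--(u\j\i);
 \foreach \i in {2,4,6} \draw (z\j)--(u\j\i);
 \foreach \i in {1,6}{\foreach \d in {-0.18,0.18}{\draw (u\j\i) -- ++(\d,0.5) node[v]{};}}
}
\foreach \i/\s in {1/1,2/-1}{
 \node[hub,label=left:$y_{\i}$] (y\i) at (-1.6,0.8*\s) {};
 \foreach \d in {-0.25,0,0.25}{\node[v] (m) at (-0.8,0.4*\s+\d) {}; \draw (z0)--(m)--(y\i);}
}
\end{tikzpicture}
\caption{The graph $G^*$ for $T(5,5,5,4)$, drawn with only three layers. The thick edges in the $j$-th layer form the cut $E_j$.}\label{fig:G}
\end{figure}

\subsection{Finding one tree}

\begin{lemma}\label{lem:one}
$\tau(G^*)>r$.
\end{lemma}

\begin{proof}
Delete at most $r$ edges. At least $h$ layers are untouched. Choose $m-a+1$ of them, and let the last one be the $q$-th layer. Every layer contains $n$ edge-disjoint paths $z_{j-1}u^j_{2i-1}u^j_{2i}z_j$, one of which survives. So there is a $z_0$--$z_{q-1}$~path $X$ that passes every chosen layer before the $q$-th by its jump-edge.

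In each of these $m-a$ layers, $D_j$ is a $\beta$-star with body $P^j$ that hangs at $X$. This provides $S_{a+1},\dots,S_m$. As $S_a$ we take $z_q$ with $b_a$ of its neighbours on $P^q$, and stalk $z_{q-1}z_q$. Finally, for $i<a$, at least $h$ of the paths from $z_0$ to $y_i$ survive. We add the middle vertex of one of them to $X$, and use $b_i$ other middle vertices as the tips of a star $S_i$ with body $y_i$. The result is a $T$-model.
\end{proof}

\subsection{Excluding two trees}

Let $E_j$ consist of the edges of $P^j$ and the jump-edge $z_{j-1}z_j$. Then $E_j$ separates $y_1$ from each of $z_j,\dots,z_n$. We will show that every $T$-model uses up one of these cuts.

\begin{lemma}\label{lem:hubs}
The following holds in $G^*$.
\begin{enumerate}[label=\upshape(\roman*)]
\item Every star with more than $\beta$ tips contains a hub.
\item Every $\beta$-star without a hub contains $P^j$ for some $j$.
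\item If $S,S',S''$ are distinct stars of a $T$-model, then any vertex of $S$ is joined to any vertex of $S'$ by a path in the model that avoids $S''$.
\end{enumerate}
\end{lemma}

\begin{proof}
After deleting the hubs, only isolated vertices and the trees $D_j$ remain. A subtree of $D_j$ has at most $\beta$ leaves, and if it misses an edge of $P^j$, then it has at most $\max\{3,\beta-1\}<\beta$ leaves. This gives (i) and (ii). For (iii), go through the centre.
\end{proof}

\begin{lemma}\label{lem:cut}
For every $T$-model $M$ in $G^*$ there is a $j$ such that $M$ contains $y_1$, $z_j$ and all edges of $E_j$.
\end{lemma}

\begin{proof}
Pick one hub from every star of $M$ that contains a hub. By Lemma~\ref{lem:hubs}~(i), this includes $S_1,\dots,S_a$, so at least three hubs are picked. By Lemma~\ref{lem:hubs}~(iii), no picked hub separates two others in $G^*$.

Suppose that $z_i$ and $z_{i'}$ with $i<i'$ are both picked. If a third picked hub is one of the $y$'s, then $z_i$ separates it from $z_{i'}$. If it is one of the $z$'s, then the middle one of the three separates the other two. Both are impossible. Hence the picked hubs are exactly $y_1,\dots,y_{a-1}$ and one vertex $z_\ell$, and the $\beta$-star $S_{a+1}$ contains no hub. By Lemma~\ref{lem:hubs}~(ii), it contains some $P^j$.

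If $\ell<j$, then $z_\ell$ separates $y_1$ from $P^j$, contrary to Lemma~\ref{lem:hubs}~(iii). So $\ell\ge j$. By the same statement, $M$ contains a $y_1$--$z_\ell$~path that avoids $P^j$. This path has to use the jump-edge $z_{j-1}z_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:neg}}

\begin{proof}
Let $M,M'$ be $T$-models in $G^*$, and let $j\le j'$ be their indices from Lemma~\ref{lem:cut}. Then $M'$ contains a $y_1$--$z_{j'}$~path, which meets $E_j\subseteq E(M)$. Thus $\nu(G^*)<2$. Since $\tau(G^*)>r$ by Lemma~\ref{lem:one} and $r$ was arbitrary, $T$ does not have the edge-\EPP.
\end{proof}

\section{Balanced Trees}\label{sec:pos}

We outline the proof of Theorem~\ref{thm:pos}. Suppose that $\nu(G)<k$ while $\tau(G)$ is very large. We first find many vertices that are pairwise highly edge-connected. Since no connected subgraph can have many large stars hanging at it, these vertices lead to a long piece with many edge-disjoint paths between its ends. Balance will allow us to describe everything a $T$-model can do in such a piece by one standard graph, a comb, and to pack $k$ combs into the piece. We then replace the piece by a simpler one and obtain a contradiction to the choice of a minimal counterexample.

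Balance is only used in Section~\ref{sec:final}. Throughout, we put $N_0=h^2+5$.

\subsection{Useful Techniques}

Besides Menger's theorem, we rely on two published results.

\begin{theorem}[Bienstock, Robertson, Seymour and Thomas \cite{BRST}]\label{thm:BRST}
If $F$ is a forest with at least two vertices, then every graph without an $F$-minor has pathwidth at most $|V(F)|-2$.
\end{theorem}

\begin{theorem}[Alon \cite{Alon}]\label{thm:Alon}
Consider a finite family of subsets of $\mathbb R$, each a union of at most $d$ closed intervals. If it has no $k+1$ pairwise disjoint members, then some set of at most $2d^2k$ points meets all its members.
\end{theorem}

Our first lemma is the tree-splitting argument that Steck and Ulmer \cite{SU}, extending Raymond, Sau and Thilikos \cite{RST}, use for $(A,m)$-trees and for pre-leaves.

\begin{lemma}\label{lem:many}
If $2mk$ disjoint $b_1$-stars hang at a connected subgraph $X$ of $G$, then $\nu(G)\ge k$.
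\end{lemma}

\begin{proof}
Add the stalks to a spanning tree of $X$, mark the $2mk$ new leaves, and choose a root in $X$. Let $v\in V(X)$ be a deepest vertex with at least $m$ marked descendants. Each branch at $v$, that is, a child with all its descendants and its edge to $v$, contains at most $m$ marked leaves. So some of these branches together contain between $m$ and $2m$ marked leaves. With the corresponding stars, they contain a $T$-model. Delete these branches, keeping $v$, and repeat. We can do this $k$ times.
\end{proof}

The second lemma produces a hanging star whenever a path can get around a highly connected vertex.

\begin{lemma}\label{lem:bypass}
Let $s,t,z$ be distinct vertices of a graph $L$. Suppose that $L-z$ contains an $s$--$t$~path, and that $z$ cannot be separated from $\{s,t\}$ by fewer than $N_0$ edges. Then an $h$-star hangs at some $s$--$t$~path in $L$.
\end{lemma}

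\begin{proof}
Let $Q$ be a shortest $s$--$t$~path in $L-z$. Suppose first that $z$ has more than $h$ neighbours outside $Q$. A shortest path $P$ from $z$ to $Q$ contains only one neighbour of $z$. So $P-V(Q)$ is the body of an $h$-star that hangs at $Q$.

Otherwise, $z$ has at least $N_0-h\ge3$ neighbours on $Q$. Let $v$ be the first and $v'$ the last of them, let $R$ be the subpath of $Q$ strictly between $v$ and $v'$, and put $Q^*=sQvzv'Qt$. At least $N_0$ edges leave $V(R)\cup\{z\}$. At most $h+2$ of them are incident with $z$, and exactly two join $R$ to the rest of the induced path $Q$. Hence more than $h(h-1)$ edges join $R$ to vertices outside $V(Q)\cup\{z\}$.

If there are at least $h$ such vertices, then $R$ is the body of an $h$-star that hangs at $Q^*$. If not, then one of them, say $y$, has more than $h$ neighbours on $R$. Take as a body $y$ together with the initial segment of $R$ up to the first of these neighbours, and take $h$ later ones as tips. This star hangs at $Q^*$.
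\end{proof}

\subsection{Highly connected sets}

A vertex set is \emph{$N$-edge-connected} in $G$ if no two of its vertices can be separated by deleting fewer than $N$ edges of $G$. The $1$-vertex-hitting-set technique of \cite{BH,SU} uses a small vertex hitting set to concentrate on expansions through one common vertex. We iterate this idea to fix many common vertices.

\begin{lemma}\label{lem:kernel}
For all $k,n,N\ge1$ there is an $r$ such that every graph $G$ with $\nu(G)<k$ and $\tau(G)>r$ has an $N$-edge-connected set of $n$ vertices.
\end{lemma}

\begin{proof}
The disjoint union of $k$ copies of $T$ is not a minor of $G$. By Theorem~\ref{thm:BRST}, $G$ has a path-decomposition whose bags have size at most $kh$.

We consider only inclusion-minimal $T$-models. Such a model is a tree, and each of its leaves is a tip or the only vertex of a body or of the centre. So it has at most $h$ leaves, and deleting $j$ of its vertices leaves at most $j+h$ components. For $Z\subseteq V(G)$, let $\tau_Z$ be the minimum size of an edge set that meets all minimal $T$-models containing $Z$. Thus $\tau_\emptyset=\tau(G)$.

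Let $|Z|=j$, and consider the minimal models $M$ that contain $Z$ but no edge of $G[Z]$. The indices of the bags that meet $M-Z$ form a non-empty union of at most $j+h$ intervals. If $k$ of these unions were disjoint, then the corresponding models would share only vertices of $Z$ and so would be edge-disjoint. Hence, by Theorem~\ref{thm:Alon}, there are at most $2(j+h)^2k$ bags that together meet every such $M-Z$. (The piercing points can be rounded down to integers.) This gives a set $W\subseteq V(G)\setminus Z$ with $|W|\le2(j+h)^2k^2h$ and
\[
\tau_Z\le j^2+\sum_{w\in W}\tau_{Z\cup\{w\}}.
\]

Define $r_n=N$ and $r_j=j^2+2(j+h)^2k^2h\,r_{j+1}$ for $0\le j<n$, and let $r=r_0$. If $|Z|=j<n$ and $\tau_Z>r_j$, then $\tau_{Z\cup\{w\}}>r_{j+1}$ for some $w\notin Z$. Starting from the empty set, we reach a set $Z$ of size $n$ with $\tau_Z>N$. An edge set that separates two vertices of $Z$ meets every model containing $Z$, so it has more than $N$ edges.
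\end{proof}

\subsection{Graphs without many trees}

We now show that a large highly connected set forces a long piece. Marx and Wollan \cite{MW} obtained a related path-like structure for highly edge-connected graphs that exclude a strong immersion.

\begin{lemma}\label{lem:piece}
For all $k,p,N\ge1$ there is an $r$ such that every graph $G$ with $\nu(G)<k$ and $\tau(G)>r$ has a piece with at least $p$ links that contains $N$ edge-disjoint paths between its ends.
\end{lemma}

\begin{proof}
Put
\begin{gather*}
\ell=2mk+1,\qquad q=2\ell(2p+1),\qquad n=3\ell^2(q+1),\\
N'=\max\{(h+2)n,\ (h+2)N_0,\ 2N\}.
\end{gather*}
By Lemma~\ref{lem:kernel}, we can choose $r$ so that $G$ has an $N'$-edge-connected set $Z$ of $n$ vertices. Each $z\in Z$ has degree at least $(h+2)n$. So we can greedily choose disjoint sets $B_z$, each consisting of $z$ and $h+1$ of its neighbours. Let $B$ be their union.

Define a graph $J$ on $Z$ by joining $z$ and $z'$ if $G$ has a $B_z$--$B_{z'}$~path without inner vertices in $B$. A path of $G$ that meets $B$ \emph{traces} a walk in $J$: list the sets $B_z$ that it visits, ignoring immediate repetitions. In particular, $J$ is connected.

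\claim{1}{Every tree in $J$ has fewer than $\ell$ leaves.}

Suppose a tree has at least $\ell\ge3$ leaves. Let $X$ be the subgraph of $G$ induced by the sets $B_z$ of its non-leaves and by the inner vertices of paths that realise its edges. Then $X$ is connected. For each leaf $z$, the set $B_z$ is disjoint from $X$ and has a vertex $x$ with a neighbour in $X$. So an $h$-star in $G[B_z]$ with body $\{z,x\}$ hangs at $X$. This contradicts Lemma~\ref{lem:many} and proves Claim~1.

\medskip

By Claim~1, fewer than $\ell$ vertices of $J$ lie at any given distance from a fixed vertex. Hence $J$ contains a shortest path $P$ with at least $n/\ell=3\ell(q+1)$ vertices. Again by Claim~1, fewer than $\ell$ vertices outside $P$ have a neighbour on $P$, and each of them has at most three. So $P$ has a subpath $z_0\dots z_q$ none of whose vertices has a neighbour outside $P$. This subpath is induced, and its inner vertices have degree~$2$ in $J$.

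Write $B_i=B_{z_i}$. For odd $i<q$, let $V_i$ consist of $B_i$ and the vertices of all components of $G-B$ that have a neighbour in $B_i$. The sets $V_i$ are connected and pairwise disjoint. The neighbourhood of $V_i$ is contained in $B_{i-1}\cup B_{i+1}$ and meets both sets. Call $i$ \emph{bypassed} if there is a $B_{i-1}$--$B_{i+1}$~path whose inner vertices lie in $V_i\setminus\{z_i\}$.

\claim{2}{Fewer than $2mk$ odd indices are bypassed.}

Let $i$ be bypassed. In $G[B_{i-1}\cup V_i\cup B_{i+1}]$, contract $B_{i-1}$ to a vertex $s$ and $B_{i+1}$ to a vertex $t$, and suppress parallel edges. Every subset of $V_i$ that contains $z_i$ is left by at least $N'$ edges of $G$, and hence by at least $N'/(h+2)\ge N_0$ edges of the contracted graph. By Lemma~\ref{lem:bypass}, an $h$-star in $G[V_i]$ hangs at an $s$--$t$~path $Q_i$.

Let $X$ be induced by the sets $B_i$ for even $i$, the inner vertices of $Q_i$ for bypassed $i$, and the sets $V_i$ for all other odd $i$. Then $X$ is connected and all the stars just found hang at it. Now Claim~2 follows from Lemma~\ref{lem:many}.

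\medskip

There are $\ell(2p+1)$ odd indices, so we find $2p+1$ consecutive ones, $c,c+2,\dots,c+4p$, that are not bypassed. For each of these indices $i$ we have:
\begin{equation}\label{eq:trace}
\begin{minipage}[c]{0.85\textwidth}\em
If the walk traced by a path contains $z_{i-1},z_i,z_{i+1}$ consecutively, in either direction, then the path contains the vertex $z_i$.
\end{minipage}
\end{equation}

Put $x=z_c$ and $x'=z_{c+4p}$, and let $K$ be the component of $G-\{x,x'\}$ that contains $B_{c+1}$. It contains $B_{c+1}\cup V_{c+2}\cup\dots\cup B_{c+4p-1}$, and both $x$ and $x'$ have a neighbour in it. So $K$, together with $x$, $x'$ and their edges to $K$, forms a piece $C$ with ends $x,x'$.

By \eqref{eq:trace}, a path in $K$ that starts in $B_{c+1}$ traces a walk that stays within $z_c\dots z_{c+4p}$. Hence $C$ meets $B$ only in $B_c\cup\dots\cup B_{c+4p}$. Every $x$--$x'$~path in $C$ therefore traces a walk along this subpath of $J$ from one end to the other. Applying \eqref{eq:trace} again, we see that $z_c,z_{c+2},\dots,z_{c+4p}$ are joints of $C$.

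The middle one $y$ of these $2p+1$ joints splits $C$ into two pieces with at least $p$ links each. If neither contained $N$ edge-disjoint paths between its ends, then by Menger's theorem fewer than $2N$ edges would separate $y$ from $\{x,x'\}$ in $C$, and thus in $G$. This is impossible, as $x,y\in Z$.
\end{proof}

\subsection{Combs}

A \emph{$\gamma$-comb} between $s$ and $t$ consists of an $s$--$t$~path $Q$ and $4h$ disjoint $\gamma$-stars that hang at $Q$, with their stalks. We require that the vertices of $Q$ can be partitioned into consecutive subpaths $Q_1,Q_2,Q_3,Q_4$, with $s$ in $Q_1$ and $t$ in $Q_4$, such that $h$ of the stalks end in each.

Each $Q_j$ is the body of an $h$-star, whose tips are the other ends of these $h$ stalks. In particular, a $b_3$-comb is a $T$-expansion: take $Q_2$ as the centre, $Q_1$ and $Q_3$ as the bodies of $S_1$ and $S_2$, and the remaining stars from those at $Q_2$.

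The next lemma says that a comb can substitute for any piece in which no relevant star with more tips hangs.

\begin{lemma}\label{lem:exchange}
Let $0\le\gamma<b_3$, and let $C$ be a piece of $G$ with ends $s,t$. Suppose that, for every $i$ with $b_i>\gamma$, no $b_i$-star in $C$ hangs at an $s$--$t$~path of $C$. Let $G_0$ be obtained from $G$ by deleting the edges of $C$ and the vertices of $C-\{s,t\}$, and let $K$ be a $\gamma$-comb between $s$ and $t$ that meets $G_0$ only in $s$ and $t$. Then $(M\cap G_0)\cup K$ is a $T$-expansion for every $T$-model $M$ in $G$.
\end{lemma}

\begin{proof}
Call a $b_i$-star \emph{big} if $b_i>\gamma$, and \emph{small} otherwise. Let $M$ have centre $X$ and stars $S_1,\dots,S_m$. Note that $S_1,S_2,S_3$ are big.

\claim{1}{If a connected subgraph $X'$ of $C$ contains exactly $j$ ends of $C$, then at most $2-j$ disjoint big stars in $C$ hang at $X'$.}

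For $j=2$ this follows from \eqref{eq:extend} and the hypothesis. Let $j<2$, and suppose that $3-j$ such stars hang at $X'$. Take a shortest path in $C$ from an end outside $X'$ to the union of $X'$ and these stars. Add it to $X'$, and if it ends in one of the stars, add that star and its stalk as well. The new graph is connected and contains more than $j$ ends, and $2-j$ of the stars still hang at it. So Claim~1 follows by downward induction on $j$.

\medskip

Call $S_i$ \emph{inner} if its stalk lies in $C$. As $C$ is a piece, we have:
\begin{equation}\label{eq:inner}
\begin{minipage}[c]{0.85\textwidth}\em
An inner star lies in $C-\{s,t\}$, or it contains an end of $C$ that is joined to $X$ by a path in $C$ through its stalk and the star itself.
\end{minipage}
\end{equation}

\claim{2}{The centre $X$ meets $G_0$.}

Otherwise $X\subseteq C-\{s,t\}$ and all stars are inner. Say that $j$ of $S_1,S_2,S_3$ contain an end. Adding their paths from \eqref{eq:inner} to $X$ gives a connected subgraph of $C$ with $j$ ends, at which the other $3-j$ stars hang. This contradicts Claim~1 and proves Claim~2.

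\medskip

Put $X_0=X\cap G_0$. By Claim~2, each component of $X\cap C$ contains an end. Call $S_i$ \emph{crossing} if its stalk lies in $G_0$ but it has an edge in $C$. The body of a crossing star contains an end, so it contains a path $R_i\subseteq G_0$ from the stalk to the first end it meets. Stars that are neither inner nor crossing lie in $G_0$ with their stalks, and we keep them. We rebuild the rest of the model in two cases.

First, suppose that $X\cap C$ contains an $s$--$t$~path. Then $X\cap C$ is connected and no star is crossing. All inner stars lie in $C$, so they are small by Claim~1. We take the connected graph $X_0\cup Q$ for the centre, where $Q$ is the path of $K$, and replace the inner stars by stars of $K$.

Second, suppose that $X\cap C$ contains no $s$--$t$~path. Then $X_0$ is connected. If $s\in V(X)$, let $X_s$ be the component of $X\cap C$ that contains $s$, and define $X_t$ likewise. The stalk of every inner star ends in $X_s$ or in $X_t$.

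At most one big inner star hangs at $X_s$. Indeed, if there were two, then by \eqref{eq:inner} either both lie in $C-\{s,t\}$, or one of them joins $X_s$ to $t$ within $C$ and the other lies in $C-\{s,t\}$. Either possibility contradicts Claim~1. The same holds for $X_t$.

Now we use the first half of $K$ as follows.
\begin{itemize}
\item If $s\in V(X)$, add $Q_1$ to $X_0$. Replace the small inner stars at $X_s$ by stars of $K$ at $Q_1$. Replace the big one, if it exists, by a star with body $Q_2$.
\item If the path $R_i$ of a crossing star ends in $s$, replace $S_i$ by a star with body $R_i\cup Q_1$ whose tips are the ends of stalks of $K$ at $Q_1$.
\end{itemize}
At most one of these situations occurs, and the second for at most one $i$, because $X,S_1,\dots,S_m$ are disjoint. We treat $t$ in the same way, with $Q_4$ and $Q_3$ in place of $Q_1$ and $Q_2$. All inner and crossing stars have now been replaced, and we have a $T$-model in $(M\cap G_0)\cup K$.
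\end{proof}

To pack combs, we need stars that do not use up the connectivity of a link. By Section~\ref{sec:neg} this cannot always be arranged with four tips. It can with three, which explains the threshold in the definition of balance.

\begin{lemma}\label{lem:spare}
Let $L$ be a link with ends $s,t$ that contains $7N_0+k$ edge-disjoint $s$--$t$~paths, and let $\gamma\le3$. Suppose that a $\gamma$-star in $L$ hangs at an $s$--$t$~path of $L$, but no $h$-star does. Then $L$ contains $k$ edge-disjoint $s$--$t$~paths and a $\gamma$-star that is disjoint from all of them and hangs at one of them.
\end{lemma}

\begin{proof}
Let $\cP$ be a set of $7N_0+k$ edge-disjoint $s$--$t$~paths. No vertex separates $s$ from $t$ in $L$. So by Lemma~\ref{lem:bypass}, every vertex other than $s$ and $t$ lies on fewer than $N_0$ paths of $\cP$.

Let $S$ be a $\gamma$-star that hangs at an $s$--$t$~path $Q$. Regard $S$ with its stalk as a tree rooted at the end of the stalk on $Q$. Let $y$ be a deepest vertex of the body with at least $\min\{\gamma,2\}$ tips among its descendants, and let $A$ be a set of $\min\{\gamma,2\}$ children of $y$ that lead to different tips. Let $R$ be the path that runs from $y$ to the root and then along $Q$ to $s$.

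If $\gamma=3$, then the path from the third tip to the root first meets $R$ in a vertex $x$ of the body. The vertex $w$ just before $x$ on this path lies neither in $A$ nor on $R$. Let $\cP'$ consist of the paths in $\cP$ that avoid $y$ and $A$ and, if $\gamma=3$, also $x$ and $w$. Then $|\cP'|\ge2N_0+k$. Let $u$ be the first vertex of $R$ that lies on a path $P\in\cP'$.

Suppose that $\gamma\le2$ or that $x$ comes before $u$ on $R$. Then $yRu-u$ is the body of a $\gamma$-star with tip set $A$ or $A\cup\{w\}$, respectively. This star avoids all paths of $\cP'$ and hangs at $P$, so we are done.

Otherwise, $\gamma=3$ and $u$ comes before $x$. Then $u$ and its successor $u^+$ on $R$ lie in $S$, so they differ from $s$ and $t$. At least $k$ paths of $\cP'$ avoid both of them. Let $\cP''$ be the set of these paths. One of the two subpaths of $P$ from $u$ to $s$ or $t$ avoids $u^+$. Follow it from $u$ up to the first vertex $v$ that lies on a path of $\cP''$. By the choice of $u$, the path $P$ meets $yRu$ only in $u$. Thus $(yRu\cup uPv)-v$ is the body of a $3$-star with tip set $A\cup\{u^+\}$. This star avoids all paths of $\cP''$ and hangs at one that contains $v$.
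\end{proof}

\subsection{Proof of Theorem \ref{thm:pos}}\label{sec:final}

The final step is in the spirit of protrusion replacement \cite{meta}, except that the new piece may be larger than the old one.

\begin{proof}
Let $T$ be balanced and let $k\ge1$. Put $N=7N_0+k$ and $n=8hk$, and let $r$ be given by Lemma~\ref{lem:piece} for $k$, $p=n^{b_3+1}$ and $N$. We show that $\nu(G)<k$ implies $\tau(G)\le r$. Suppose not, and choose a counterexample $G$ with as few vertices of degree at least~$5$ as possible.

By Lemma~\ref{lem:piece}, $G$ has a piece with at least $p$ links, each of which contains $N$ edge-disjoint paths between its ends. The \emph{value} of a link is the largest $\beta\le b_3$ such that a $\beta$-star in the link hangs at a path between its ends. This is well defined. Indeed, the link is connected and is not a path, so a shortest path between its ends does not span it, and a $0$-star hangs at that path.

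\claim{1}{There is a run of consecutive links in which the largest value occurs at least $n$ times.}

We show by induction on $j$ that any $n^{j+1}$ consecutive links of value at most $j$ contain such a run. For $j=0$ this is clear. For $j>0$, split them into $n$ runs of length $n^j$. Either each of these contains a link of value $j$, or we can apply induction to one of them. This proves Claim~1.

\medskip

Let $C$ be the union of such a run, let $s,t$ be its ends, and let $\beta$ be the largest value in it. We \emph{select} $4hk$ links of $C$ of value $\beta$, no two of which are consecutive. The selected links are pairwise disjoint.

\claim{2}{$\beta<b_3$.}

Otherwise there is an $s$--$t$~path in $C$ with a hanging $b_3$-star in every selected link. This yields $k$ disjoint $b_3$-combs and hence $\nu(G)\ge k$, a contradiction.

\medskip

Put $\gamma=\min\{\beta,3\}$. If $b_i>\gamma$, then $b_i>\beta$. This is clear if $\beta\le3$. If $\beta>3$, then $b_i\ge4$, and as $T$ is balanced, $b_i\ge b_3>\beta$. A star that hangs at an $s$--$t$~path in $C$ lies in a single link, and all links have value at most $\beta<b_3$. So such a star has at most $\beta$ tips, and $C$ satisfies the hypothesis of Lemma~\ref{lem:exchange}.

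\claim{3}{$C$ contains edge-disjoint $\gamma$-combs $K_1,\dots,K_k$ between $s$ and $t$.}

Assign $4h$ selected links to each comb. Lemma~\ref{lem:spare} applies to every selected link. In a link assigned to $K_j$, give the star and the path at which it hangs to $K_j$, and give the other $k-1$ paths to the other combs. In the links that are not selected, distribute any $k$ edge-disjoint paths between the ends. This proves Claim~3.

\medskip

We now build a replacement $C'$ for $C$. Start with a path $ss't't$, where $s'$ and $t'$ are new vertices, and replace each of its edges by $r+1$ internally disjoint paths of length~$2$. To each of $s,s',t',t$ attach $r+h$ new copies of $K_{1,\gamma}$, by an edge to their central vertex. Define $G_0$ as in Lemma~\ref{lem:exchange}, and let $G'=G_0\cup C'$.

Then $C'$ is a piece of $G'$ with ends $s,t$. Every $s$--$t$~path in $C'$ contains $s,s',t',t$, and every component of $C'-\{s,s',t',t\}$ has at most $\gamma+1$ vertices. So $C'$ also satisfies the hypothesis of Lemma~\ref{lem:exchange}. Moreover, after the deletion of any $r$ edges, $C'$ still contains a $\gamma$-comb between $s$ and $t$.

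\claim{4}{$\nu(G')<k$ and $\tau(G')>r$.}

Suppose that $M_1,\dots,M_k$ are edge-disjoint $T$-models in $G'$. By Lemma~\ref{lem:exchange}, applied to $C'$, the graphs $(M_j\cap G_0)\cup K_j$ are edge-disjoint $T$-expansions in $G$. This contradicts $\nu(G)<k$.

Next, let $F$ be a set of at most $r$ edges of $G'$. As $\tau(G)>r$, there is a $T$-model $M$ in $G$ that avoids $F\cap E(G_0)$. Let $K$ be a $\gamma$-comb between $s$ and $t$ in $C'-F$. By Lemma~\ref{lem:exchange}, applied to $C$, the graph $(M\cap G_0)\cup K$ is a $T$-expansion in $G'-F$. This proves Claim~4.

\medskip

So $G'$ is a counterexample too. The piece $C$ has more than four joints, all of degree at least $N\ge5$ in $G$. In $C'$, every vertex other than $s,s',t',t$ has degree at most~$4$. The vertices of $G_0-\{s,t\}$ have the same degree in $G$ and in $G'$. Hence $G'$ has fewer vertices of degree at least~$5$ than $G$, which contradicts the choice of $G$.
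\end{proof}

Since $T(5,5,5,5)$ is balanced and $T(5,5,5,4)$ is not, Theorem~\ref{thm:main} follows as well.

\section{Discussion}\label{sec:disc}

Could the edge-\EPP\ still be described by some finite combination of forbidden and required minors? It cannot. By Theorems~\ref{thm:neg} and~\ref{thm:pos}, the property alternately fails and holds along the infinite chain
\[
T(5,5,5,4)\subseteq T(5,5,5,5)\subseteq T(6,6,6,5)\subseteq T(6,6,6,6)\subseteq\cdots,
\]
whereas every statement of the form ``$H$ is a minor'' is eventually constant along it.

Bruhn and Steck \cite{BSconn} proved that the components of a graph with the property have it too. The converse is false.

\begin{proposition}
Both $T(5,5,5,5)$ and $K_{1,4}$ have the edge-\EPP, but their disjoint union $H$ does not.
\end{proposition}

\begin{proof}
Both trees are balanced, as $K_{1,4}=T(0,0,0,0)$. Let $T=T(5,5,5,5)$. Take the graph $G^*$ of Section~\ref{sec:neg} with $\beta=4$, $a=3$ and $n=r+6$, and join two further hubs $y_3,y_4$ to $z_n$ in the same way as $y_1,y_2$ are joined to $z_0$. Lemma~\ref{lem:hubs} remains valid.

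After deleting $r$ edges, some layer $j$ is untouched. As in Lemma~\ref{lem:one}, we find a $T$-model with bodies $y_1,\dots,y_4$ that avoids $D_j$. Together with $D_j$ it forms an $H$-expansion.

Conversely, every $H$-expansion contains a $T$-model $M$ and a $4$-star disjoint from it. Pick one hub from each of the four stars of $M$. No picked hub separates two others. Suppose that some $z_i$ is picked. The other three picked hubs lie in one component of the graph minus $z_i$, and this component contains at most two of the $y$'s. So some other $z_{i'}$ is picked. As neither $z_i$ nor $z_{i'}$ separates two picked hubs, the remaining two are $z$'s with indices between $i$ and $i'$. But these separate $z_i$ from $z_{i'}$, a contradiction.

Thus $M$ contains $y_1,\dots,y_4$ and therefore all hubs. The $4$-star then contains some $P^j$, and $M$ has to use the jump-edge $z_{j-1}z_j$. So every $H$-expansion contains one of the cuts $E_j$ as well as a $y_1$--$y_3$~path, which meets all of these cuts. Hence no two $H$-expansions are edge-disjoint.
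\end{proof}

Theorem~\ref{thm:neg} also gives counterexamples to the conjecture of Bruhn, Heinlein and Joos \cite{BHJ} that every planar minor of a condensed wall has the property. In a condensed wall, one side terminal is adjacent to all vertices $u^j_1$. Take it together with $u^1_1,\dots,u^m_1$ as the centre, and take $z_{j-1}$ as the body of $S_j$, with tips among $u^j_3,u^j_5,\dots$. This shows that every tree $T(b_1,\dots,b_m)$ is a minor of a large condensed wall.

Our examples are trees with vertices of large degree, and both facts are used in the proofs. We do not know whether the property is minor-closed within the class of $2$-connected graphs or within the class of subcubic graphs. Finally, for a fixed balanced tree our proof gives a hitting set of size $2^{k^{O(1)}}$, because of the iteration in Lemma~\ref{lem:kernel}. It would be interesting to know whether a polynomial bound holds.

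\end{document}
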